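# On Derived Varieties and Undecidability of Differential Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra of the derived variety $D\mathrm{Var}$ is called special if it embeds into a $\mathrm{Var}$-algebra with a derivation $d$, equipped with the operations $a\prec b=ad(b)$, $a\succ b=d(a)b$. We prove two undecidability theorems in characteristic zero. First, no algorithm decides, given a binary quadratic operad $\mathrm{Var}$, whether all $D\mathrm{Var}$-algebras are special. Second, no algorithm decides whether a finite-dimensional pre-Novikov algebra embeds into a Zinbiel algebra with a derivation, even if the algebra is nilpotent of index at most 56. Consequently, over an algebraically closed field, special pre-Novikov algebras are not finitely axiomatizable. The analogue of Ado's theorem also fails for them.

*Key words:* Novikov algebra; Zinbiel algebra; derivation; embedding; Minsky machine

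*2020 Mathematics Subject Classification:* 17A36; 17A30; 18M60; 03D35

## 1 Introduction

Novikov algebras are defined by the identities
$$(xy)z-x(yz)=(yx)z-y(xz),\qquad (xy)z=(xz)y,$$
which come from the study of Hamiltonian operators [4] and Poisson brackets of hydrodynamic type [1]. A commutative associative algebra with a derivation $d$ is a Novikov algebra under the product $ad(b)$. Free Novikov algebras embed into algebras of this form [3], and so do all Novikov algebras [2].

The construction applies to any variety $\mathrm{Var}$ of algebras with bilinear operations. If $A\in\mathrm{Var}$ has a derivation $d$, replace each product on $A$ with the pair
$$a\prec b=ad(b),\qquad a\succ b=d(a)b .$$
The resulting algebras $A^{(d)}$ generate the *derived variety* $D\mathrm{Var}$ [12]. A $D\mathrm{Var}$-algebra is *special* if it is a subalgebra of some $A^{(d)}$. The *embedding statement* for $\mathrm{Var}$ asserts that all $D\mathrm{Var}$-algebras are special.

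The embedding statement holds for commutative [2], Lie [12], Perm [10] and associative [14] algebras. Kolesnikov, Mashurov and Sartayev [9] proved it whenever $\mathrm{Var}$ satisfies the weight criterion, a condition studied further in [11]. They also showed that this condition is not necessary, and they found the first variety for which the statement fails. This is the variety $\mathrm{Zinb}$ of Zinbiel algebras, whose derived variety consists of the pre-Novikov algebras of [8].

Two questions remain. For which varieties is the embedding statement true? Which pre-Novikov algebras are special?

In this paper, we show that neither question has an effective answer. The embedding statement is undecidable for binary quadratic operads (Theorem 3.3). Speciality is undecidable for finite-dimensional pre-Novikov algebras in which all products of 56 elements vanish (Theorem 5.3). Thus the difficulty is already present for a natural pair of varieties and for algebras given by a multiplication table.

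A computation of unbounded length cannot take place inside a nilpotent algebra of bounded index. We place it among the higher derivatives in the differential envelope. The Zinbiel product, which behaves like integration, then carries the outcome back to the original algebra. The main work is to show that nothing is carried back when the computation does not halt.

Our use of derivatives as counters, with underived factors as zero tests, follows Umirbaev [16], who treated ideal membership for differential polynomials with two derivations. Lemma 2.1 adapts the proof of [9, Theorem 3.5]. Lemma 2.2 is a version of the familiar adjunction of integrals without new constants (cf. [7]).

## 2 Derived algebras and differential Zinbiel algebras

The base field $\Bbbk$ has characteristic zero. In algorithmic statements, identities and structure constants have rational coefficients. We write $a'=d(a)$ and $a^{(n)}=d^n(a)$.

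Let $F$ be the free differential $\mathrm{Var}$-algebra on a set $X$. It is graded by *weight*, where $\operatorname{wt}x^{(n)}=n-1$ for $x\in X$. The component of weight $n$ of a graded space $W$ is denoted $W^{[n]}$. The free algebra $D\mathrm{Var}\langle X\rangle$ is the subalgebra of $F^{(d)}$ generated by $X$ (see [9, Section 2]), and it lies in $F^{[-1]}$.

Suppose $V=D\mathrm{Var}\langle X\rangle/I$, and let $J$ be the differential ideal of $F$ generated by $I$. Put
$$\operatorname{ns}(V)=(J\cap D\mathrm{Var}\langle X\rangle)/I .$$
This is the kernel of $V\to (F/J)^{(d)}$, and every homomorphism $V\to A^{(d)}$ vanishes on it. Hence, for an ideal $V_0\subseteq\operatorname{ns}(V)$, the quotient $V/V_0$ is special if and only if $V_0=\operatorname{ns}(V)$.

**Lemma 2.1.** *Suppose there are linear projections $\pi\colon F^{[-1]}\to D\mathrm{Var}\langle X\rangle$, given for all $X$, which commute with substitutions of elements of free $D\mathrm{Var}$-algebras for the variables. Then the embedding statement holds for $\mathrm{Var}$.*

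*Proof.* An element $f\in J\cap D\mathrm{Var}\langle X\rangle$ has the form $\sum_i\Phi_i|_{t=g_i}$. Here $g_i\in I$, and $\Phi_i$ has weight $-1$ and vanishes at $t=0$. Then $\pi\Phi_i$ also vanishes at $t=0$, so $f=\pi f=\sum_i(\pi\Phi_i)|_{t=g_i}\in I$. ∎

A Zinbiel algebra satisfies $(a\cdot b)\cdot c=a\cdot(b\cdot c+c\cdot b)$. It is convenient to describe such algebras in commutative terms. A *triple* $(A,M,\delta)$ consists of a commutative associative differential algebra $A$ (without a required unit), a differential $A$-module $M$, and a derivation $\delta\colon A\to M$ commuting with $d$.

A differential Zinbiel algebra $Z$ defines a triple. Here $A=Z$ with the product $a*b=a\cdot b+b\cdot a$, the module is $M=Z$ with the action $m\cdot a$, and $\delta=\mathrm{id}$. Conversely, a triple with bijective $\delta$ arises in this way from the product
$$a\cdot b=\delta^{-1}(b\,\delta a).$$

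**Lemma 2.2.** *A triple with injective $\delta$ embeds into the triple of a differential Zinbiel algebra.*

*Proof.* Let $A^\#=\Bbbk\oplus A$. Adjoin commuting symbols $[m]$, linear in $m\in M$, subject to $[\delta a]=a$. If $\{m_i\}$ is a basis of a complement to $\delta A$ in $M$, the result is the polynomial ring $A^\#[p_i]$, where $p_i=[m_i]$. Let $A_1$ be the ideal generated by $A$ and all $p_i$, and let $M_1=M[p_i]$. The rules $d[m]=[dm]$ and $\delta[m]=m$ define a triple $(A_1,M_1,\delta)$ with $M\subseteq\delta A_1$.

Suppose $\delta$ kills a polynomial $\sum a_\mu p^\mu$ of degree $n\ge1$. Its coefficients of degree $n$ are killed by $\delta$, so they lie in $\Bbbk$. For $|\nu|=n-1$ we get
$$\delta a_\nu+\sum_i(\nu_i+1)a_{\nu+e_i}m_i=0 .$$
Hence all coefficients of degree $n$ vanish, a contradiction. So $\delta$ is injective on $A_1$. Iterating the construction and taking the union, we obtain a triple with bijective $\delta$. ∎

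Let $\Bbbk\{X\}$ be the algebra of differential polynomials in $X$. Let $\Omega\{X\}$ be the free $\Bbbk\{X\}$-module on the symbols $\delta x^{(n)}$, of weight $n-1$.

**Lemma 2.3.** *For every $f$ of weight $-1$ in $\Bbbk\{X\}$ or $\Omega\{X\}$, one can construct $r_f\in D\mathrm{Zinb}\langle X\rangle$ which has the same values as $f$ in all differential Zinbiel algebras.*

*Proof.* By [3], every differential monomial of weight $-1$ is a linear combination of monomials in the Novikov product $uv'$. Applying this to multilinear monomials, we obtain the same statement for $\Omega\{X\}$, with one variable in each monomial marked by $\delta$. Now use induction on the degree. Replace $uv'$ with $u\prec v$ if the mark is in $u$, with $v\succ u$ if it is in $v$, and with $u\prec v+v\succ u$ if there is no mark. ∎

## 3 The embedding statement for binary quadratic operads

Let $\mathcal N$ be a deterministic Turing machine with tape alphabet $\Gamma\cup\{\#\}$, initial state $q_1$, and a final state $q_0$ having no instructions. The symbol $\#$ marks the leftmost cell. It is never erased or written elsewhere, and the head does not move left from it.

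Say that $\mathcal N$ *accepts* a nonempty word $u$ over $\Gamma$ if, starting on the first cell of $\#u$, it reaches the state $q_0$ on that cell without leaving $\#u$. It is undecidable whether $\mathcal N$ accepts at least one word. Indeed, $\mathcal N$ may disregard the contents of each cell on its first visit and simulate a given machine on the empty tape.

Let $\Sigma$ consist of the following letters:

- *left letters* $a_L$, for $a\in\Gamma\cup\{\#\}$;
- *right letters* $a_R$, for $a\in\Gamma$;
- *head letters* $(q,a)$, for a state $q$ and $a\in\Gamma\cup\{\#\}$;
- four additional letters $\ell_0,\ell_1,\iota,\phi$.

The letters $\#_L$, $(q,\#)$, $\iota$, $\phi$ are called *markers*. An instruction $(q,a)\to(\bar q,\bar a)$ gives the *rules*
$$(q,a)\,b_R\leftrightarrow\bar a_L\,(\bar q,b)\qquad\text{or}\qquad b_L\,(q,a)\leftrightarrow(\bar q,b)\,\bar a_R$$
for all possible $b$, according as the head moves right or left. We add one more rule,
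$$\ell_0\,(q_0,\#)\leftrightarrow\ell_1\,\phi. \tag{3.1}$$
Let $\sim$ be the equivalence on words generated by all these rules.

The variety $\mathrm{Var}_{\mathcal N}$ has one product $\cdot_a$ for each $a\in\Sigma$. We write $x\,a[y]\,b[z]$ for $(x\cdot_ay)\cdot_bz$, and similarly for longer left-normed words. The defining identities are
$$
\begin{aligned}
&x\cdot_a(y\cdot_bz)=0 &&\text{for all }a,b,\\
&x\,a[y]\,b[z]=x\,c[y]\,e[z] &&\text{for every rule }ab\leftrightarrow ce,\\
&x\,a[y]\,b[z]=0 &&\text{if $b$ is a marker and }a\ne\ell_0,\ell_1,\\
&x\,\iota[y]\,b_R[z]=x\,(q_1,\#)[z]\,b_R[y] &&\text{for }b\in\Gamma .
\end{aligned}\tag{3.2}
$$
They define a binary quadratic operad. Only the last identity permutes the variables.

Call a word *admissible* if it has no factor $\iota b_R$ and every marker outside the first place is preceded by $\ell_0$ or $\ell_1$. The identities preserve the places occupied by markers and those occupied by $\ell_0,\ell_1$. No side of a rule contains $\iota$ or begins with a right letter, so the elimination of factors $\iota b_R$ does not interfere with the rules. Therefore $F$ has a basis
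$$x_0^{(k_0)}\,a_1[x_1^{(k_1)}]\cdots a_n[x_n^{(k_n)}],\qquad x_j\in X,$$
where $w=a_1\cdots a_n$ runs over representatives of the $\sim$-classes of admissible words.

Fix $w$ and $x_0,\dots,x_n$, and represent this basis element by $t_0^{k_0}\cdots t_n^{k_n}$. Put $T_j=t_0+\dots+t_j$. Differentiating the initial segment that ends with $x_j$ is multiplication by $T_j$. The corresponding summand $E_w$ of $F^{[-1]}$ is the space of forms of degree $n$ in $T_0,\dots,T_n$.

A place $j$ is *active* for $w$ if some word equivalent to $w$ has a factor $(q_1,\#)b_R$ at the places $j,j+1$. The pairs $\{j,j+1\}$ with $j$ active are disjoint. These pairs and the remaining single places are the *syllables* of $w$.

Cut $w$ in front of each letter $\ell_0,\ell_1$. No rule acts across a cut, and each of the resulting *pieces* contains at most one marker.

**Lemma 3.1.** *The algebra $D\mathrm{Var}_{\mathcal N}\langle X\rangle$ is the direct sum of subspaces $P_w\subseteq E_w$, where $P_w$ is a product over the syllables of $w$. A single place $j$ contributes the span $\langle T_{j-1},T_j\rangle$. A pair $\{j,j+1\}$ contributes all quadratic forms in $T_{j-1},T_j,T_{j+1}$.*

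*Proof.* Only left-normed derived monomials are nonzero. The operations $\succ$ and $\prec$ at the place $j$ contribute $T_{j-1}$ and $T_j-T_{j-1}$. The last identity in (3.2), used at an active place $j$, replaces $T_j$ with $\tilde T_j=T_{j-1}+T_{j+1}-T_j$. The space
$$\langle T_{j-1},T_j\rangle\langle T_j,T_{j+1}\rangle+\langle T_{j-1},\tilde T_j\rangle\langle \tilde T_j,T_{j+1}\rangle$$
consists of all quadratic forms in these three variables. Different active places lie in different pieces, so they can be used independently. ∎

**Lemma 3.2.** *Suppose $\mathcal N$ accepts no word. If $a\in\Sigma$, the word $aw$ is admissible, and $j\ge1$, then $j+1$ is active for $aw$ if and only if $j$ is active for $w$.*

*Proof.* Only the "only if" part needs proof. If $j\ge2$, the piece containing the place $j+1$ lies inside $w$, and the claim follows.

Let $j=1$. Then $aw\sim\ell\,(q_1,\#)u_R\,v$, where $\ell\in\{\ell_0,\ell_1\}$, the word $u_R$ is nonempty and consists of right letters, and $v$ does not begin with a right letter. Under the rules, the first letter of $v$ never becomes a right letter, and the factor $(q_1,\#)u_R$ ends with a head letter or a right letter. Hence no rule acts across the right end of this factor.

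The only rule that could act across its left end is (3.1). Until that happens, the factor changes by forward and backward steps of $\mathcal N$. By determinism, it can reach a configuration beginning with $(q_0,\#)$ only if $\mathcal N$ accepts $u$. Thus the first letter of $aw$ is never involved, and $w\sim(q_1,\#)u_Rv$. ∎

**Theorem 3.3.** *The embedding statement holds for $\mathrm{Var}_{\mathcal N}$ if and only if $\mathcal N$ accepts no word. Hence no algorithm decides whether a given binary quadratic operad satisfies the embedding statement.*

*Proof.* Suppose $\mathcal N$ accepts $u$. Then $\ell_0(q_1,\#)u_R\sim w=\ell_1\phi\,v_R$ for some $v$. The word $w$ has length $n\ge3$, and its second place is active. Take distinct generators $x_0,\dots,x_n$, and let $I$ be the ideal generated by $r=x_0\succ_{\ell_1}x_1$. Consider
$$h=T_0T_1^2T_4\cdots T_n\in P_w .$$
This element is obtained from $d^2(r)$ by multiplications and derivations, so $h\in J$.

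The multilinear part of $I$ is spanned by left-normed derived monomials beginning with $r$. The only marker of $w$ is at the second place, and every word in the class of $w$ that begins with $\ell_1$ has $\phi$ there. So the last identity in (3.2) contributes nothing, and
$$I\cap E_w=T_0\prod_{j=2}^n\langle T_{j-1},T_j\rangle .$$
These forms have degree at most one in $T_1$. Hence $h\notin I$, and the quotient by $I$ is not special.

Now suppose $\mathcal N$ accepts no word. We construct a projection as in Lemma 2.1. Define a linear map $\pi_1$ on $\Bbbk[T_0,T_1]$ by
$$\pi_1(T_1^{j+1})=T_1,\qquad \pi_1(T_0T_1^j)=T_0\qquad(j\ge0),$$
and by zero on the other monomials.

Next, the cubic forms in $T_0,T_1,T_2$ are the direct sum of the multiples of $T_2$ and the space
$$G=\langle T_0,T_1\rangle T_1^2+\langle T_0,\tilde T_1\rangle\tilde T_1^2 ,$$
since $T_1^2$ and $\tilde T_1^2$ are coprime modulo $T_2$. For a quadratic form $f$, put $\pi_2(f)=\pi_2(T_2f)=f$. Let $\pi_2$ vanish on $G$ and in all degrees other than 2 and 3. Then $\pi_2$ commutes with the involution $T_1\leftrightarrow\tilde T_1$.

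Define $\pi_w\colon E_w\to P_w$ by induction, starting from the identity map for the empty word. Let the first syllable of $w$ have length $k\in\{1,2\}$, and let $v$ be the rest of $w$. By Lemma 3.2, the syllables of $v$ are the remaining syllables of $w$. For monomials $f$ in $T_0,\dots,T_k$ and $m$ in $T_{k+1},\dots,T_n$, put
$$\pi_w(fm)=\pi_k(f)\,\pi_v\bigl(T_k^{\deg f-k}m\bigr).$$
Here $E_v$ is written in the variables $T_k,\dots,T_n$, and the value is zero if $\deg f<k$. Let $\pi$ be the direct sum of the maps $\pi_w$.

The map $\pi$ commutes with linear substitutions. A product substituted at any place other than that of $x_0$ gives zero. It remains to treat the substitution of $x\prec_ay$ or $x\succ_ay$ at the place of $x_0$, since longer monomials are obtained by iterating it. This substitution replaces $w$ with $aw$ and $p\in E_w$ with $\lambda p$, where $\lambda\in\langle T_0,T_1\rangle$ and $p$ is now written in $T_1,\dots,T_{n+1}$.

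If $aw$ contains a wrongly placed marker, everything vanishes. If $aw$ is admissible and its first place is inactive, then $\pi_{aw}(\lambda p)=\lambda\pi_w(p)$ by the definition of $\pi_1$.

Suppose $aw$ is admissible and its first place is active. Write $w=bv$. Neither $b$ nor the first letter of $v$, if there is one, is a marker. Let $p=T_1^iT_2^jm$, where $m$ is a monomial in the later variables. For $i+j\le2$, the definitions give
$$\pi_2(\lambda T_1^iT_2^j)=\lambda\,\pi_1(T_1^iT_2^j),$$
where $\pi_1$ is written in $T_1,T_2$. For $i+j\ge3$, the word $v$ is nonempty and its first syllable is a single place, so $\pi_v(T_2^{i+j-1}m)=0$. In both cases $\pi_{aw}(\lambda p)=\lambda\pi_w(p)$.

Finally, if $aw$ begins with $\iota b_R$, the same computation applies after the involution $T_1\leftrightarrow\tilde T_1$.

Thus $\pi$ commutes with all substitutions. It fixes the variables, so it is the identity on $D\mathrm{Var}_{\mathcal N}\langle X\rangle$. Lemma 2.1 completes the proof. ∎

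## 4 Counter machines and nilpotent pre-Novikov algebras

A Minsky machine $\mathcal M$ has two counters and finitely many states. The state $q_0$ has no instruction. Every other state $q$ has one instruction of one of the following forms:

- (I) add 1 to the counter $i$ and go to $p$;
- (II) if the counter $i$ is zero, go to $p$; otherwise subtract 1 from it and go to $r$.

We say that $\mathcal M$ *halts* if it passes from $(q_1;0,0)$ to $(q_0;0,0)$. This property is undecidable [13].

Introduce *letters* $Q_q,U_1,U_2,Y_1,Y_2,H$ of weight 1 and letters $P_q$ ($q\neq q_0$) of weight 2. Impose the relations
$$Q_q'=0,\qquad P_q'=0, \tag{4.1}$$
and, for each instruction,
$$
\begin{aligned}
\text{(I)}\quad& Q_qH'=P_qH, && P_qU_i=Q_pU_i',\\
\text{(II)}\quad& Q_qU_i'=P_qU_i, && P_qH=Q_rH', && Q_qU_iY_i=Q_pU_iY_i .
\end{aligned}\tag{4.2}
$$
Take two more variables $c,\tau$ of weight $-1$, and put $\theta=\tau\,\delta c$ and $Q=Q_{q_1}-Q_{q_0}$. Add the module relations
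$$
\begin{gathered}
5Q\,\delta a+a\,\delta Q=0\qquad(a=U_1,U_2,Y_1,Y_2),\\
5Q\,\delta H+H\,\delta Q=5QH''\theta,
\end{gathered}\tag{4.3}
$$
and the relation $\theta'=0$. Finally, let
$$\kappa_k=Q\,U_1Y_1U_2Y_2\,H^{(k)} .$$

**Lemma 4.1.** *Suppose elements of a triple satisfy these relations. Then*
$$\delta\kappa_k=\kappa_{k+2}\,\theta\qquad(k\ge0). \tag{4.4}$$
*If $\delta$ is injective and $\mathcal M$ halts, then $\kappa_0=0$.*

*Proof.* Since $Q$, $\delta Q$ and $\theta$ are killed by $d$, the last relation in (4.3) remains true with $H^{(k)}$ in place of $H$. Apply the Leibniz rule to $\kappa_k$. The terms containing $\delta Q$ cancel, which gives (4.4).

Represent a configuration $(q;n_1,n_2)$ by the monomials
$$Q_q\,U_1^{(n_1)}Y_1\,U_2^{(n_2)}Y_2\,H^{(k)} .$$
By (4.1), the quadratic relations in (4.2) remain true when $H$ or $U_i$ is replaced with any of its derivatives. So a step of $\mathcal M$ gives an equality between two such monomials with the same value of $n_1+n_2+k$, provided that $k\ge1$ before an addition. The cubic relation realizes the zero test.

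If $\mathcal M$ halts, it follows that $\kappa_k=0$ for all sufficiently large $k$. By (4.4) and the injectivity of $\delta$, the equality $\kappa_{k+2}=0$ implies $\kappa_k=0$. ∎

The relations (4.1)–(4.3) have weight 2 or 3, whereas relations of a pre-Novikov algebra must have weight $-1$. To lower the weight, take the generating set
$$X=\{y,c,\tau\}\cup\{x_a\mid a\text{ is a letter}\},$$
put $g=y''$, and substitute
$$a\mapsto\hat a=g^{\operatorname{wt}a+3}\,c^2x_a .$$
This substitution preserves weights, since $\operatorname{wt}g=1$.

Let $f$ be the difference of the two sides of a relation (4.1)–(4.3). Its image $\hat f$ in $\Bbbk\{X\}$ or $\Omega\{X\}$ is divisible by $g^{\operatorname{wt}f+1}$. For (4.1) this follows from the Leibniz rule. In the other relations, every monomial has an underived letter as a factor, which supplies $g^4$. Hence
$$\hat f=g^{\operatorname{wt}f+1}f^\flat,\qquad \operatorname{wt}f^\flat=-1 .$$
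The elements $\theta'$ and $c^7\hat\kappa_0$ also have weight $-1$.

Using Lemma 2.3, define $V_{\mathcal M}$ to be the pre-Novikov algebra generated by $X$, subject to all the relations $r_{f^\flat}=0$, to $r_{\theta'}=0$, and to the vanishing of all products of 56 elements. This algebra is finite-dimensional. Its multiplication table, and the element
$$v=r_{c^7\hat\kappa_0}\in V_{\mathcal M},$$
can be computed from $\mathcal M$ by linear algebra.

**Proposition 4.2.** *If $\mathcal M$ halts, then $v\in\operatorname{ns}(V_{\mathcal M})$.*

*Proof.* Under any homomorphism $V_{\mathcal M}\to Z^{(d)}$, the elements $f^\flat$ and $\theta'$ vanish in the triple of $Z$. So the elements $\hat f$ vanish as well, and Lemma 4.1 gives $\hat\kappa_0=0$. ∎

## 5 Non-halting machines and special pre-Novikov algebras

To prove the converse of Proposition 4.2, we need a differential Zinbiel algebra in which $v\ne0$. The elements of $X$ must generate a nilpotent pre-Novikov subalgebra there, although (4.4) prevents the Zinbiel algebra itself from being nilpotent. We will construct a nilpotent triple in which $\delta$ is injective, and is surjective in weight $-1$.

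We begin with the coefficient rings. Let $\mathbb F=\Bbbk(\alpha,\beta)$ be the field of rational functions, and put
$$\mathcal B=\mathbb F((s))[z,\mu],\qquad \mathcal B_0=\mathbb F[[s]][z,\mu],\qquad D=-s^2\frac{\partial}{\partial s}.$$
Set $\operatorname{wt}z=\operatorname{wt}\mu=-1$ and $\operatorname{wt}s=0$. With $\xi=z+\mu s^2$, define
$$\mathcal R=\bigoplus_{i,j\ge0}\xi^i\mu^j\,\mathcal O_j\subset\mathcal B_0,\qquad \mathcal O_0=\mathbb F,\qquad \mathcal O_j=s^{2j+1}\mathbb F[[s]]\quad(j\ge1).$$

**Lemma 5.1.**

1. *$\mathcal R$ is a subalgebra stable under $D$ and $\partial_z$.*
2. *For $0\ne e\in\mathbb F$, the operator $e+D$ is bijective on $\mathcal R$. Both $e+D$ and $e+D-s$ are bijective on $\mathcal B_0$ and on $\mathcal B$.*
3. *$\mathcal R\subseteq D\mathcal B$ and $\mathcal R\cap\ker D=\mathbb F$.*
4. *The operator $D-s$ is injective on $\mathcal B_0$. Every element of $(D-s)\mathcal B$ has zero coefficient at $s^0$.*

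*Proof.* Statement (1) follows from $\partial_z\xi=1$ and $D\xi=-2\mu s^3$. The operators $D$ and $D-s$ raise the $s$-adic order, and each weight component of the three rings is $s$-adically complete. So the geometric series proves (2).

Elements of $\mathcal R$ have no term with $s^1$, so they lie in $D\mathcal B$. The kernel of $D$ on $\mathcal B$ is $\mathbb F[z,\mu]$. Let $p(z,\mu)$ be a nonzero form of degree $n\ge1$. When it is written in $\xi$ and $\mu$, its coefficient at $\mu^n$ is $p(-s^2,1)$. This is a nonzero polynomial of degree at most $2n$, so it does not lie in $\mathcal O_n$. This proves (3).

Statement (4) follows from $(D-s)s^n=-(n+1)s^{n+1}$. ∎

**Proposition 5.2.** *If $\mathcal M$ does not halt, then $v\notin\operatorname{ns}(V_{\mathcal M})$.*

*Proof.* **Step 1: the algebra of configurations.** Divide the letters into six *types*. All $Q_q$ and $P_q$ form one type, and each remaining letter forms a type by itself. A derivative has the type of its letter.

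Let $\tilde S$ be the unital commutative differential algebra generated by the letters, subject to (4.1), (4.2), and the vanishing of every product of two factors of the same type. Then $\tilde S=\bigoplus_\Lambda\tilde S_\Lambda$, where $\Lambda$ runs over the sets of types. Denote the full set by $\top$.

Let $\sigma$ be the derivation that commutes with $d$, sends $H$ to $H''$, and kills the other letters. It is well defined, because modulo (4.1) it acts as $d^2$ on the relations (4.2) that involve $H$.

For $n=(n_1,n_2)$, put $\varepsilon(Q_q;n)=1$ if $\mathcal M$ passes from $(q;n)$ to $(q_0;0,0)$, and put $\varepsilon(Q_q;n)=0$ otherwise. Put $\varepsilon(P_q;n)=\varepsilon(Q_q;n)$ for an instruction (I), and $\varepsilon(P_q;n)=\varepsilon(Q_q;n+e_i)$ for an instruction (II). For a monomial
$$m=a\,U_1^{(n_1)}Y_1^{(l_1)}U_2^{(n_2)}Y_2^{(l_2)}H^{(k)},\qquad a=Q_q\text{ or }P_q,$$
define
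$$\chi(m)=(-1)^{l_1+l_2}\,\varepsilon(a;n_1+l_1,n_2+l_2)\,T^{\operatorname{wt}m}\in\Bbbk[T].$$

Since $\varepsilon$ does not change along a computation, $\chi$ kills all consequences of the quadratic relations in (4.2). The same argument applies to multiples of the cubic relation itself. Multiples of its $n$th derivative, $n\ge1$, are killed because $\sum_l(-1)^l\binom nl=0$. Thus $\chi$ is defined on $\tilde S_\top$. Its image is $K=T^6\Bbbk[T]$, and
$$\chi d=T\chi,\qquad \chi\sigma=T^2\chi .$$
The kernel of $\chi$ is therefore an ideal of $\tilde S$ stable under $d$ and $\sigma$. Put $S=\tilde S/\ker\chi$, so that $S_\top=K$. As $\mathcal M$ does not halt, $\kappa_0=-T^6\ne0$ in $S$.

**Step 2: the ambient algebra.** Let
$$C=\mathcal B\otimes S\otimes\Bbbk[g^{\pm1},c^{\pm1},\tau]/(\tau^2),$$
where $\operatorname{wt}g=1$ and $\operatorname{wt}c=\operatorname{wt}\tau=-1$. Extend $d$ from $S$ to $C$ by $d=\partial_z$ on $\mathcal B$ and $g'=c'=\tau'=0$. Extend $\sigma$ by zero on the other factors.

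Give the type of $Q_q$ the charge 5, and give each other type the charge $-1$. Let $e(\Lambda)$ be the total charge of $\Lambda$. It vanishes only for $\Lambda=\varnothing$ and $\Lambda=\top$. Define a derivation $\delta_0$ of $C$ by
$$\delta_0|_{\mathcal B}=D,\qquad \delta_0|_{S_\Lambda}=e(\Lambda),\qquad \delta_0g=\alpha g,\qquad\delta_0c=\beta c,\qquad\delta_0\tau=-(\beta+s)\tau ,$$
and put
$$\delta=\delta_0+\beta\tau c\,\sigma .$$
Both derivations commute with $d$ and preserve weight. We have $\theta=\beta\tau c$, so (4.3) and $\theta'=0$ hold in the triple $(C,C,\delta)$.

Evaluate the generators $X$ in $C$ by
$$y=\tfrac12g\xi^2,\qquad x_a=a\,g^{-\operatorname{wt}a-3}c^{-2},$$
with $c$ and $\tau$ unchanged. These elements have weight $-1$, and they satisfy $y''=g$ and $\hat a=a$. Since $g$ is invertible, all $f^\flat$ vanish in $C$. Moreover, $c^7\hat\kappa_0\ne0$.

For $\lambda=(\Lambda,i,j,l)$, where $i,j\in\mathbb Z$ and $l\in\{0,1\}$, put
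$$C_\lambda=\mathcal B\otimes S_\Lambda\,g^ic^j\tau^l,\qquad \deg\lambda=8|\Lambda|+i+j+l .$$
The generators have positive degree, and $c^7\hat\kappa_0$ has degree 55. On $C_\lambda$, the derivation $\delta_0$ acts as
$$D-ls+e_\lambda,\qquad e_\lambda=e(\Lambda)+i\alpha+(j-l)\beta .$$
In positive degree, $e_\lambda$ vanishes for exactly three indices:
$$\lambda_1=(\varnothing,0,1,1),\qquad\lambda_2=(\top,0,0,0),\qquad\lambda_3=(\top,0,1,1).$$
Their degrees are 2, 48 and 50.

**Step 3: a subtriple.** For $\deg\lambda\ge1$, define $M_\lambda\subseteq C_\lambda$ by taking the coefficients in

- $\mathcal R$, if $\deg\lambda\le48$ and $l=0$;
- $\mathcal B_0$, if $\deg\lambda\le48$ and $l=1$;
- $\mathcal B$, if $\deg\lambda>48$.

For $\lambda\ne\lambda_2$, put $A_\lambda=M_\lambda$.

On $M_{\lambda_2}=\mathcal R\otimes K$ we have $\delta_0=D$. Choose a basis of $M_{\lambda_2}^{[-1]}$ modulo $DM_{\lambda_2}^{[-1]}$. By Lemma 5.1(3), its elements have the form $Dp_\nu$ with $p_\nu\in C_{\lambda_2}^{[-1]}$. Put
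$$A_{\lambda_2}=M_{\lambda_2}+\sum_\nu\mathbb F[d]\,p_\nu .$$
Then $\delta_0$ maps $A_{\lambda_2}$ into $M_{\lambda_2}$, and it is surjective in weight $-1$. We claim that
$$A_{\lambda_2}\cap\ker\delta_0=\mathbb F\otimes K . \tag{5.1}$$

Indeed, $d=\partial_z+T$ is injective on $(\mathcal R/D\mathcal R)\otimes K$, as one sees from the highest power of $T$. A weight-homogeneous element of $A_{\lambda_2}$ has the form $u+d^np$, where $u\in M_{\lambda_2}$ and $p$ is a linear combination of the $p_\nu$. If $D$ kills this element, then $d^n(Dp)\in DM_{\lambda_2}$. Hence $Dp\in DM_{\lambda_2}$, so $p=0$. Now (5.1) follows from Lemma 5.1(3).

The spaces $A=\bigoplus A_\lambda$ and $M=\bigoplus M_\lambda$ form a triple containing the generators. The enlargement of $A_{\lambda_2}$ does not affect closure, because its products with $A$ and $M$ have degree greater than 48.

**Step 4: a nilpotent quotient.** Put
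$$N=\delta_0C_{\lambda_3}+\sum_{n\ge0}d^n\bigl(C_{\lambda_3}^{[-1]}\bigr)\subseteq M_{\lambda_3}.$$
We claim that
$$\tau c\,(\mathbb F\otimes K)\cap N=0 . \tag{5.2}$$

Let $\rho\colon C_{\lambda_3}\to\mathbb F[z]\otimes K$ take the coefficient at $s^0\mu^0c\tau$. This map commutes with $d$, and it kills $\delta_0C_{\lambda_3}$ by Lemma 5.1(4). It sends $C_{\lambda_3}^{[-1]}$ to elements of weight 1. These are divisible by $z$, because all weights in $K$ are at least 6.

The operator $d=\partial_z+T$ preserves the $z$-degree of nonzero elements of $\mathbb F[z]\otimes K$. Therefore every nonzero weight-homogeneous element of $\rho(N)$ has positive $z$-degree. This proves (5.2).

Call $\lambda$ *large* if $\deg\lambda>55$, or if $l=1$ and $\deg\lambda\ge50$. Let $\bar A$ be the quotient of $A$ by all large components. Let $\bar M$ be the quotient of $M$ by $N$ and by all large components other than $M_{\lambda_3}$.

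Multiplication by an element of positive degree takes a large component to zero or to a large component different from $\lambda_3$. The term $\beta\tau c\,\sigma$ does the same. Also, $N$ is stable under $d$ and contains $\delta_0A_{\lambda_3}$. Hence $(\bar A,\bar M,\delta)$ is a triple, and $c^7\hat\kappa_0$ is nonzero in it.

The map $\delta_0\colon\bar A_\lambda\to\bar M_\lambda$ has the following properties.

- For $\lambda\ne\lambda_1,\lambda_2,\lambda_3$, it is bijective by Lemma 5.1(2).
- For $\lambda_1$, it is injective by Lemma 5.1(4), and all weights are at most $-2$.
- For $\lambda_2$, it is surjective in weight $-1$. Its kernel $\mathbb F\otimes K$ lies in weights at least 6.
- For $\lambda_3$, we have $\bar A_{\lambda_3}=0$ and $\bar M_{\lambda_3}^{[-1]}=0$.

Thus $\delta_0$ is bijective in weight $-1$. Since $\delta-\delta_0$ raises the degree, $\delta$ is also bijective in weight $-1$, and its inverse there preserves the descending filtration by degree.

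Finally, $\delta$ is injective on $\bar A$. Suppose $\delta(a_0+a_1)=0$, where $a_l$ has degree $l$ in $\tau$. Then $\delta_0a_0=0$, so $a_0\in\mathbb F\otimes K$. The $\lambda_3$-component of the equation gives $\beta\tau c\,T^2a_0\in N$, whence $a_0=0$ by (5.2). Now $\delta_0a_1=0$, so $a_1=0$.

**Step 5: conclusion.** By Lemma 2.2, the triple $(\bar A,\bar M,\delta)$ embeds into the triple of a differential Zinbiel algebra $Z$. For $a,b\in\bar A^{[-1]}$, the elements
$$\delta(a\prec b)=b'\,\delta a,\qquad \delta(a\succ b)=b\,\delta a'$$
lie in $\bar M^{[-1]}=\delta\bar A^{[-1]}$. Hence $\bar A^{[-1]}$ is a subalgebra of $Z^{(d)}$, and its operations respect the filtration by degree. All its products of 56 elements therefore vanish.

The chosen values of $X$ now define a homomorphism $V_{\mathcal M}\to Z^{(d)}$. It sends $v$ to $c^7\hat\kappa_0\ne0$. ∎

**Theorem 5.3.** *No algorithm decides, from the structure constants of a finite-dimensional pre-Novikov algebra $V$, whether $V$ embeds into a differential Zinbiel algebra. This remains true for algebras in which all products of 56 elements vanish.*

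*Proof.* The formation of $\operatorname{ns}(V)$ commutes with extension of the base field, so we may work over $\mathbb Q$. The elements of $\operatorname{ns}(V)$ can be enumerated, since those of $J$ can. Let $V_n$ be the ideal generated by the first $n$ of them. As $V$ is finite-dimensional, $V_n=\operatorname{ns}(V)$ for large $n$. This equality holds exactly when $V/V_n$ is special.

An algorithm for speciality, applied in turn to the algebras $V/V_n$, would therefore compute $\operatorname{ns}(V)$. In particular, it would decide whether $v\in\operatorname{ns}(V_{\mathcal M})$. By Propositions 4.2 and 5.2, it would decide whether $\mathcal M$ halts. ∎

**Remark 5.4.** If a finite-dimensional algebra $V$ is given with a grading by positive integers, then $\operatorname{ns}(V)$ is computable. Indeed, choose homogeneous generators. Each graded component of $F^{[-1]}$ is then finite-dimensional, and only finitely many of them are needed. So it is essential that the relation (4.4) mixes degrees.

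**Corollary 5.5.** *Let $\Bbbk$ be algebraically closed. No first-order sentence distinguishes the special algebras among finite-dimensional nilpotent pre-Novikov algebras. In particular, special pre-Novikov algebras have no finite basis of quasi-identities.*

*Proof.* For an algebra with given structure constants, such a sentence translates into a sentence about $\Bbbk$ involving a fixed finite set of scalars. The theory of an algebraically closed field with finitely many named scalars is decidable. This contradicts Theorem 5.3. ∎

The next statement uses the nilpotency of finite-dimensional Zinbiel algebras [15]. Gubarev [5] used the same fact to disprove an Ado-type theorem for pre-Lie algebras.

**Corollary 5.6.** *There is a finite-dimensional nilpotent special pre-Novikov algebra that embeds into no residually nilpotent differential Zinbiel algebra, and hence into no finite-dimensional one.*

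*Proof.* Take $V_{\mathcal M}/\operatorname{ns}(V_{\mathcal M})$ for a machine that does not halt. The image of $v$ in it is nonzero. In any differential Zinbiel algebra $Z$ containing it, (4.4) reads
$$\hat\kappa_k=c\cdot(\tau*\hat\kappa_{k+2}).$$
Hence $\hat\kappa_0$, and therefore $v$, belongs to every power of $Z$. ∎

It was observed in [9] that a Novikov algebra with a Rota–Baxter operator $R$ of weight zero need not embed into a commutative algebra with a derivation and a Rota–Baxter operator that commutes with the derivation and extends $R$. Theorem 5.3 strengthens this observation.

**Corollary 5.7.** *The existence of such an embedding is undecidable for finite-dimensional nilpotent Novikov algebras with a Rota–Baxter operator satisfying $R^2=0$.*

*Proof.* For a pre-Novikov algebra $V$, let $\dot V$ be a copy of the space $V$. Define a product on $\hat V=V\oplus\dot V$ by
$$ab=a\prec b+b\succ a,\qquad \dot a\,b=(a\prec b)^{\boldsymbol\cdot},\qquad a\,\dot b=(b\succ a)^{\boldsymbol\cdot},\qquad\dot a\,\dot b=0,$$
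and put $R(\dot a)=a$, $R(a)=0$. This is a Novikov Rota–Baxter algebra (see [6]), and it is nilpotent if $V$ is.

If $V\subseteq Z^{(d)}$, then $\hat V$ embeds as required into the split null extension $Z\oplus\dot Z$ of $(Z,*)$ by its module $\dot Z=Z$. Conversely, suppose $\hat V$ embeds into a commutative algebra with $d$ and $R$ as required. That algebra is a differential Zinbiel algebra under the product $aR(b)$, and $a\mapsto\dot a$ embeds $V$ into its derived algebra. Thus $\hat V$ has such an embedding if and only if $V$ is special, and Theorem 5.3 applies. ∎
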